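\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Quanta of geometry]{Existence and embedding theorems for the quanta of geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-sided volume quantization equation of Chamseddine, Connes and Mukhanov, in all dimensions. A closed connected oriented manifold carries a solution precisely when it is a union of two stably parallelizable open sets, and then every positive integer volume occurs. In even dimensions we determine as well when a solution can be an embedding into $S^n\times S^n$, which answers a question of Connes. The only condition is an adjunction formula, relating the volume to the Euler characteristic.
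\end{abstract}

\maketitle

\section*{Introduction}

Connes showed that the geometry of a compact spin manifold $M$ can be read from its Dirac operator $D$, once the algebra of functions on $M$ is given \cite{co1}. Chamseddine, Connes and Mukhanov proposed in \cite{cm1}, \cite{cm2} to trade this algebra for finitely many coordinates, tied to $D$ by a higher analogue of the Heisenberg commutation relation. With one set of coordinates, those of a sphere $S^n$, the relation forces $M$ to be a disjoint union of spheres of unit volume, the ``quanta of geometry''. With two sets, connected manifolds of large volume are allowed. At $n=4$ the Clifford algebras involved are then $M_2(\mathbb H)$ and $M_4(\mathbb C)$, the building blocks of the spectral Standard Model.

The geometric content of the two-sided relation is an equation for a pair of smooth maps $\phi,\psi:M\to S^n$. If $\alpha$ is the round volume form of $S^n$, of total mass $1$, and $\omega$ is the volume form of $M$, this equation reads:
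$$\phi^*\alpha+\psi^*\alpha=\omega$$

The volume of $M$ is therefore an integer, $\deg\phi+\deg\psi$. For $M$ closed, connected and oriented, of any dimension $n$, the set of integers obtained in this way, with $\omega$ any nowhere vanishing $n$-form, is the invariant $q(M)\subset\mathbb Z$ of \cite{cm2}. The main facts established there, and explained in \cite{co2}, are the following:
\begin{enumerate}
\item For $n\leq3$, the set $q(M)$ contains all the integers $\geq4$.

\item For $n=4$ and $M$ spin, it contains all the integers $\geq5$.

\item If $q(M)\neq\emptyset$ then $M$ is covered by two open sets on which $TM$ is stably trivial. In particular, the product of any two Stiefel-Whitney classes vanishes.
\end{enumerate}

The existence results come from ramified coverings of the sphere and from general position, a method for which $n=4$ is the critical dimension. See \cite{co3}, and the recent accounts \cite{cha}, \cite{ckh}. Two problems have remained. The first one, called the central question in \cite[\S16.1]{cha}, is to find which manifolds carry a solution, and with which volumes. The second one, raised by Connes in \cite[\S4.3]{co2}, is whether for a spin $4$-manifold the map $(\phi,\psi):M\to S^4\times S^4$ can be taken to be an embedding. This is what is needed for $M$ to be the joint spectrum of its coordinates. Whitney's theorem, invoked in this connection in \cite{cm1}, \cite{cm2}, provides embeddings, but takes no account of the equation.

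We settle here both problems. The answers are as follows:
\begin{enumerate}
\item The covering condition above is sufficient, for any $n\geq2$. When it holds, the equation can be solved for any $\omega$ of positive integer volume, with the two degrees prescribed. Thus $q(M)$ is either empty, or equal to $\mathbb Z-\{0\}$. See Theorem 2.3.

\item All spin manifolds of dimension $\leq7$ carry solutions, and this fails in each dimension $\geq8$. In dimension $4$, spin or not, the condition is that the Euler characteristic $\chi(M)$ is even. See Theorem 3.2.

\item For $n$ even and $M$ carrying solutions, an embedded one with degrees $k,l$, where $k+l\geq1$, exists precisely when $(k-1)(l-1)=1-\chi(M)/2$. See Theorem 6.2.
\end{enumerate}

The answer to Connes' question is therefore yes for every spin $4$-manifold, but not for every volume. Unless $\chi(M)=2$, only finitely many volumes are possible. A K3 surface, for instance, is the joint spectrum of a solution at volume $12$, and at no other volume.

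The proofs use no ramified coverings. As in \cite{cm2}, we rely on Moser's theorem \cite{mos} and on the immersion theorem of Hirsch and Po\'enaru \cite{hi1}, \cite{poe}. We let the two Jacobians take negative values, and we pay for the negative part of each one with volume borrowed from the other. The formula in (3) is, at $n=2$, the classical adjunction formula for symplectic surfaces in $S^2\times S^2$. Its sufficiency comes from a version of the Whitney trick \cite{whi} which keeps the sum of the Jacobians positive. The problem of inducing a given closed form goes back to Gromov \cite{gro}, see also \cite{hvl}, but we will not need the h-principles developed there.

Some questions are left aside:
\begin{enumerate}
\item The passage from the operator relation to the above equation is done in \cite{cm2} for $n=2,4$. In the other dimensions our results concern the equation itself.

\item We do not discuss embedded solutions for $n$ odd, where the double points have no sign, nor the homotopy type of the space of solutions.
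\end{enumerate}

There are six sections. Sections 1-3 deal with existence, section 4 with the double point formula, and sections 5-6 with the removal of double points.

\section{Positive maps}

We begin by recalling the two-sided relation, from \cite[\S3]{cm2}. Let $M$ be a compact spin Riemannian manifold of even dimension $n$, with Dirac operator $D$ and grading $\gamma$. Take two commuting families $\Gamma_A,\Gamma_A'$, each one consisting of $n+1$ anticommuting self-adjoint involutions. Given real smooth functions $Y^A,Y'^A$ on $M$, set:
$$Y=\sum_AY^A\Gamma_A\quad,\quad Y'=\sum_AY'^A\Gamma_A'\quad,\quad Z=\frac{(Y+1)(Y'+1)}{2}-1$$

The conditions $Y^2=Y'^2=1$ say that the $Y^A$ and the $Y'^A$ are the coordinates of two maps $\phi,\psi:M\to S^n$. With $\langle\,.\,\rangle$ being the normalized trace on the gamma matrices, the two-sided Heisenberg relation is:
$$\frac{1}{n!}\big\langle Z[D,Z]^n\big\rangle=\gamma$$

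It is shown in \cite{cm2} that for $n=2,4$, and for a suitable unit of volume, this relation is equivalent to $\phi^*\alpha+\psi^*\alpha=\omega$. From now on we work with the latter equation.

Throughout the paper $M$ is a closed connected oriented manifold, of dimension $n\geq2$, and all the maps are smooth. Inequalities between $n$-forms refer to the orientation, and volume forms are positive. An arc is a smoothly embedded compact interval. We set $W=S^n\times S^n$, and we let $\Omega$ be the sum of the two pullbacks of $\alpha$ to $W$.

\begin{definition}
A map $f=(\phi,\psi):M\to W$ is called positive when
$$f^*\Omega=\phi^*\alpha+\psi^*\alpha>0$$
everywhere. Its bidegree is $(\deg\phi,\deg\psi)$. We associate to $f$ the open sets
$$U(f)=\{\phi^*\alpha>0\}\quad,\quad V(f)=\{\psi^*\alpha>0\}$$
on which $\phi$, respectively $\psi$, is an orientation-preserving local diffeomorphism.
\end{definition}

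For $f$ positive these two sets cover $M$, so $f$ is an immersion. Positivity is an open condition in the $C^1$ topology. Note also that composing both $\phi,\psi$ with a reflection changes the sign of $f^*\Omega$. Thus $q(M)$ consists of the numbers $\pm(k+l)$, with $(k,l)$ ranging over the bidegrees of the positive maps.

We will need Moser's theorem \cite{mos} in the following form:

\begin{proposition}
Let $\mu_0,\mu_1$ be volume forms on a connected oriented manifold, whose difference has compact support and integral zero. Then $\mu_1=\theta^*\mu_0$, for some compactly supported diffeomorphism $\theta$ isotopic to the identity.
\end{proposition}

\begin{proof}
By connectedness we have $\mu_1-\mu_0=d\beta$, with $\beta$ compactly supported. Let $\mu_t=(1-t)\mu_0+t\mu_1$, and define vector fields by $\iota_{X_t}\mu_t=-\beta$. Their flow satisfies $\theta_t^*\mu_t=\mu_0$, and we take $\theta=\theta_1^{-1}$.
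\end{proof}

In particular, a positive map of bidegree $(k,l)$ can be reparametrized so as to induce any volume form of integral $k+l$. This affects neither its image, nor its multiple points. So it is enough to construct positive maps.

The following observation is from \cite{cm2}, \cite{co2}:

\begin{proposition}
If $M$ has a positive map, then it is the union of two open sets on which $TM$ is stably trivial.
\end{proposition}

\begin{proof}
We have $TM\simeq\phi^*TS^n$ on $U(f)$, and $TM\simeq\psi^*TS^n$ on $V(f)$, and the bundle $TS^n$ is stably trivial.
\end{proof}

In the other direction, immersion theory gives a first approximation to a solution:

\begin{proposition}
Assume that $M$ is the union of two open sets on which $TM$ is stably trivial. Then there are compact sets $K_1,K_2\neq M$ covering $M$, and maps $\phi_1,\phi_2:M\to S^n$, such that $\phi_i^*\alpha>0$ on $K_i$.
\end{proposition}

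\begin{proof}
Let $O_1,O_2$ be the two open sets. If one of them equals $M$, we replace them by the complements of two distinct points. So we can assume that no component of $O_i$ is compact. Each component has then the homotopy type of a complex of dimension $\leq n-1$, by \cite{whd}, and a stably trivial bundle of rank $n$ on such a complex is trivial.

By the theorem of Hirsch and Po\'enaru \cite{hi1}, \cite{poe}, a connected non-compact parallelizable $n$-manifold immerses in $\mathbb R^n$. Thus we have immersions $O_i\to\mathbb R^n$, which we can take to preserve the orientation. Choose compact sets $K_i\subset O_i$ covering $M$. We multiply each immersion by a function with compact support in $O_i$ and equal to $1$ near $K_i$, we extend by zero, and we compose with an oriented chart $\mathbb R^n\subset S^n$.
\end{proof}

\section{Transport of volume}

The maps in Proposition 1.4 need not form a positive pair, because $\phi_2^*\alpha$ can be very negative on $K_1$, and vice versa. To keep track of this, we split $\phi^*\alpha$ into its positive and negative parts, and we set:
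$$m_\pm(\phi)=\int_M(\phi^*\alpha)^\pm$$

We have $m_+(\phi)-m_-(\phi)=\deg\phi$. Our first lemma says that there is essentially no other constraint on these masses, as long as they are large:

\begin{lemma}
Let $\phi:M\to S^n$ be a map, $K\neq M$ a compact set, and $k\in\mathbb Z$. For any large enough real number $t$ there is a map $\phi'$, equal to $\phi$ near $K$, with:
$$\deg\phi'=k\quad,\quad m_-(\phi')=t$$
\end{lemma}

\begin{proof}
By changing $\phi$ in a ball disjoint from $K$, we can assume that it has a constant value $o$ on a smaller ball. Call bubble a map from the $n$-disc to $S^n$ which equals $o$ near the boundary. Any finite number of bubbles can be inserted in the smaller ball, with disjoint supports, and their degrees and masses add to those of $\phi$.

We first insert bubbles of degree $\pm1$, so as to reach the degree $k$. Next, take a chart $\mathbb R^n\subset S^n$ centered at $o$, and a bubble $b$ with values in it, whose Jacobian is not identically zero. The bubbles $sb$, with $s\in[0,1]$, have degree $0$, and their negative mass varies continuously from $0$ to a positive number. By inserting several copies of $b$, and one of $sb$, we can therefore increase $m_-$ by any given amount.
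\end{proof}

Moser's theorem moves volume only inside a connected set, so we must also connect the regions where the Jacobian is positive. We will use here, and again in section 5, the following remark. If $c:[0,1]\to\mathbb R^n$ is an immersion, the $n\times(n-1)$ matrices $Y$ satisfying $\det(c'(s),Y)>0$ form a bundle over $[0,1]$, with connected fibers. Thus any family $Y(s)$ of such matrices, given over finitely many closed intervals, extends to $[0,1]$.

\begin{lemma}
Assume that $\phi^*\alpha>0$ on a compact set $L$, and let $\varepsilon>0$. There is a map $\phi'$ homotopic to $\phi$ such that $L$ lies in a single component of $\{\phi'^*\alpha>0\}$, and:
$$\int_M|\phi'^*\alpha-\phi^*\alpha|<\varepsilon$$
\end{lemma}

\begin{proof}
By enlarging $L$ to a finite union of closed balls, we can assume that it has finitely many components. Pick an arc $A$ meeting all of them, with endpoints in $L$. Since $n\geq2$, after a $C^1$-small perturbation $\phi$ is an immersion on $A$. Near $A$ we view $\phi$ as taking values in an oriented chart $\mathbb R^n\subset S^n$, and we use oriented coordinates $(s,y)\in\mathbb R\times\mathbb R^{n-1}$, with $A=[0,1]\times\{0\}$.

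Choose matrices $Y(s)$ with $\det(\partial_s\phi(s,0),Y(s))>0$, which agree with $\partial_y\phi(s,0)$ near $A\cap L$. With $\lambda$ being a cutoff function, equal to $1$ near $0$, set:
$$\phi'(s,y)=\phi(s,y)+\lambda(|y|/\delta)\big(Y(s)-\partial_y\phi(s,0)\big)y$$

For $\delta$ small the correction is uniformly small, and is supported away from $L$, on a set of measure $O(\delta^{n-1})$. Its derivative is bounded independently of $\delta$, and this gives the estimate. Finally, $\phi'^*\alpha>0$ on the connected set $L\cup A$.
\end{proof}

We can now state and prove the existence theorem:

\begin{theorem}
For a closed connected oriented manifold $M$ of dimension $n\geq2$, the following are equivalent:
\begin{enumerate}
\item $M$ has a positive map, that is, $q(M)\neq\emptyset$.

\item $M$ is the union of two open sets on which $TM$ is stably trivial.

\item For any $k,l\in\mathbb Z$ with $k+l\geq1$, and any volume form $\omega$ of integral $k+l$, there are maps $\phi,\psi:M\to S^n$, of degrees $k,l$, such that $\phi^*\alpha+\psi^*\alpha=\omega$.
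\end{enumerate}
In particular $q(M)$ is either empty, or equal to $\mathbb Z-\{0\}$.
\end{theorem}

\begin{proof}
The implication $(3)\implies(1)$ is trivial, and $(1)\implies(2)$ is Proposition 1.3. Assume now (2), and let $K_i,\phi_i$ be as in Proposition 1.4.

(I) By Lemma 2.1 we can assume that $\phi_1,\phi_2$ have degrees $k,l$, and that for some large $t$ we have $m_-(\phi_1)=t$ and $m_-(\phi_2)=t+(k-l)/2$. We have then:
$$m_+(\phi_1)-m_-(\phi_2)=m_+(\phi_2)-m_-(\phi_1)=\frac{k+l}{2}>0$$

Choose compact sets $L_i\supset K_i$ on which $\phi_i^*\alpha>0$, and which carry almost all of $m_+(\phi_i)$. By applying Lemma 2.2 to both maps, with $\varepsilon$ small, we obtain connected open sets $U_i\supset K_i$, with $\phi_i^*\alpha>0$ on $U_i$, such that:
$$\int_{U_1}\phi_1^*\alpha>m_-(\phi_2)\quad,\quad\int_{U_2}\phi_2^*\alpha>m_-(\phi_1)$$

(II) The set $M-U_2$ is compact, and contained in $U_1$. By the first inequality we can find an $n$-form $\eta\geq0$, compactly supported in $U_1$, such that:
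$$\eta>-\phi_2^*\alpha\ \text{ on }\ M-U_2\quad,\quad\int_M\eta<\int_{U_1}\phi_1^*\alpha$$

Next, we can find a function $0\leq\rho<1$, compactly supported in $U_1$, such that $\rho\,\phi_1^*\alpha$ has the same integral as $\eta$. Consider the following form:
$$\mu_1=(1-\rho)\phi_1^*\alpha+\eta$$

On $U_1$ we have $\mu_1>\eta\geq0$. By Proposition 1.2, applied on $U_1$, there is a diffeomorphism $\theta_1$ of $M$, supported in $U_1$ and isotopic to the identity, with $(\phi_1\theta_1)^*\alpha=\mu_1$. By exchanging the indices we construct as well $\mu_2$ and $\theta_2$.

(III) On $U_1\cap U_2$ both forms $\mu_1,\mu_2$ are positive. On $M-U_2$ we have $\mu_2=\phi_2^*\alpha$, and so $\mu_1+\mu_2>\eta+\phi_2^*\alpha>0$. The same argument applies on $M-U_1$. Thus $(\phi_1\theta_1,\phi_2\theta_2)$ is a positive map, of bidegree $(k,l)$, and Proposition 1.2 on $M$ gives (3).
\end{proof}

\section{Characteristic classes}

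Condition (2) in Theorem 2.3 says that the classifying map $M\to BSO$ is null-homotopic on each of two open sets covering $M$. It can therefore be tested by obstruction theory, as in \cite{sch}. The following necessary condition was noted in \cite{cm2} for the Stiefel-Whitney classes:

\begin{proposition}
If $M$ has a positive map, the product of any two stable characteristic classes of $TM$ of positive degree vanishes.
\end{proposition}

\begin{proof}
The first class comes from $H^*(M,U(f))$, and the second one from $H^*(M,V(f))$. Their product comes therefore from $H^*(M,M)=0$.
\end{proof}

In low dimensions we obtain explicit answers:

\begin{theorem}
The existence of positive maps $M\to S^n\times S^n$ is decided as follows:
\begin{enumerate}
\item They exist if $n\leq3$, and also if $M$ is spin and $n\leq7$.

\item For $n=4$, they exist precisely when $\chi(M)$ is even.

\item For $n=8$ and $M$ spin, they exist precisely when $p_1(M)^2=0$.

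\item For any $n\geq8$ there is a manifold without positive maps, all of whose Stiefel-Whitney classes of positive degree vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem 2.3 for existence, and Proposition 3.1 for non-existence.

(1) Triangulate $M$, and fix $r<n$. The $r$-skeleton and the dual $(n-r-1)$-skeleton are disjoint, and the complement of each one deformation retracts onto the other. Thus $M$ is covered by two open sets having the homotopy types of complexes of dimensions $r$ and $n-r-1$. An oriented bundle on a $1$-complex is trivial, and a spin bundle on a $3$-complex is stably trivial. So we can take $r=1$ if $n\leq3$, and $r=3$ if $4\leq n\leq7$.

(2) By Wu's formula we have $w_2^2=w_4$, so $\chi(M)$ is even precisely when $w_2^2=0$, see \cite{mst}. This gives the necessity. Conversely, assume $w_2^2=0$, and represent the Poincar\'e dual of $w_2$ by a non-empty closed connected surface $F\subset M$. Then $w_2$ vanishes on $M-F$. It vanishes on a tubular neighborhood of $F$ too, because:
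$$\langle w_2,[F]\rangle=\langle w_2^2,[M]\rangle=0$$

These two open sets cover $M$, are spin, and have the homotopy types of complexes of dimension $\leq3$. Thus $TM$ is stably trivial on both.

(3) Only the sufficiency needs a proof. Let $G=Spin(8)$, and let $E\to BG$ be the fiberwise join of two copies of the universal principal bundle. The space $E$ is covered by the two open sets where one of the join coordinates is nonzero, and on each of them the pullback of the universal bundle has a section. It is therefore enough to lift the classifying map $M\to BG$ to $E$.

The group $G$ is $2$-connected, with $\pi_3=\mathbb Z$, so the fiber $G*G$ is $6$-connected, with $\pi_7=\mathbb Z$. The only obstruction is the pullback of the primary class $o\in H^8(BG;\mathbb Z)$. By the Serre exact sequence, $o$ generates the kernel of $H^8(BG;\mathbb Z)\to H^8(E;\mathbb Z)$. The nonzero class $p_1^2$ lies in this kernel, as in Proposition 3.1, so $p_1^2=m\cdot o$ with $m\neq0$. Since $H^8(M;\mathbb Z)$ has no torsion, $p_1(M)^2=0$ implies that the obstruction vanishes.

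(4) Let $X$ be a K3 surface, and $M=X\times X\times\mathbb T^{n-8}$. We have $w(X)=1$, and so $w(M)=1$. On the other hand $p_1(M)=x_1+x_2$, where $x_1,x_2$ are the two pullbacks of $p_1(X)\neq0$, and so $p_1(M)^2=2x_1x_2\neq0$.
\end{proof}

\section{Double points}

From now on $n$ is even. Since $\dim W=2n$, any immersion $M\to W$ can be $C^1$-approximated by one whose only multiple points are finitely many transverse double points. Such immersions are stable: a $C^1$-small perturbation moves the double points slightly, and neither creates nor destroys any. See \cite{hi2}, \cite{whi}.

\begin{definition}
A positive map $f$ is called generic when its only multiple points are transverse double points. The preimages of the double points are called nodes. The sign of a double point $f(a)=f(b)$ is that of the isomorphism
$$df_a\oplus df_b:T_aM\oplus T_bM\to T_{f(a)}W$$
and we denote by $d(f)$ the sum of the signs of all the double points.
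\end{definition}

The sign does not depend on the order of $a,b$, because $n$ is even. For arbitrary immersions $d(f)$ is not a homotopy invariant, because the Euler number of the normal bundle can be changed. Positivity removes this freedom:

\begin{proposition}
The normal bundle $\nu$ of a positive map of bidegree $(k,l)$ has Euler number $e(\nu)=2k+2l-\chi(M)$.
\end{proposition}

\begin{proof}
Let $E_1=\phi^*TS^n$ and $E_2=\psi^*TS^n$. These bundles have Euler numbers $2k,2l$, and $\nu=(E_1\oplus E_2)/TM$. By cutting along a regular level of a suitable function, we can write $M=M_1\cup M_2$, where $M_1\subset U(f)$ and $M_2\subset V(f)$ are compact manifolds, meeting along their common boundary $\Sigma$.

Over $M_1$, the maps $d\phi:TM\to E_1$ and $E_2\to\nu$ are orientation-preserving isomorphisms. Over $M_2$ the same holds for $d\psi:TM\to E_2$ and $E_1\to\nu$. Here we use the fact that $E_1\oplus E_2$ and $E_2\oplus E_1$ have the same orientation, $n$ being even.

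Since $\dim\Sigma<n$, the bundle $TM$ has a nowhere vanishing section $\xi$ over $\Sigma$. Set $s_1=d\phi(\xi)$ and $s_2=d\psi(\xi)$. These sections do not vanish, and in $\nu$ the classes of $(0,s_2)$ and $(-s_1,0)$ are equal. If we denote by $e(E,M_i,s)$ the signed number of zeros of a generic extension of $s$ to $M_i$, we obtain:
\begin{eqnarray*}
\chi(M)&=&e(E_1,M_1,s_1)+e(E_2,M_2,s_2)\\
e(\nu)&=&e(E_2,M_1,s_2)+e(E_1,M_2,-s_1)
\end{eqnarray*}

In even rank $-1$ preserves the orientation, so we can replace $-s_1$ by $s_1$ in the last term. By summing, we get $\chi(M)+e(\nu)=e(E_1)+e(E_2)=2k+2l$.
\end{proof}

This gives the adjunction formula:

\begin{theorem}
For a generic positive map of bidegree $(k,l)$ we have:
$$d(f)=(k-1)(l-1)-1+\frac{\chi(M)}{2}$$
In particular, a positive embedding must satisfy $(k-1)(l-1)=1-\chi(M)/2$.
\end{theorem}

\begin{proof}
The class $f_*[M]=k[S^n\times pt]+l[pt\times S^n]$ has self-intersection $2kl$. On the other hand, pushing $f$ off itself along a generic normal field produces one intersection point for each zero of the field, and two for each double point. Thus $2kl=e(\nu)+2d(f)$, and we conclude by Proposition 4.2.
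\end{proof}

\section{Local moves}

In this section $n\geq4$ is even, and $f=(\phi,\psi)$ is a generic positive map. We construct here the moves needed for cancelling double points. All of them preserve the homotopy class of $f$, and so its bidegree. Each statement has a mirror version, obtained by exchanging $\phi$ and $\psi$, which we will use as well.

The first move tilts the two sheets at a double point:

\begin{lemma}
We can modify $f$ near its nodes, keeping it positive and generic, with the same nodes, double points and signs, so that all the nodes belong to $U(f)\cap V(f)$.
\end{lemma}

\begin{proof}
Let $z=f(a)=f(b)$ be a double point. In oriented charts, the differentials at $a,b$ are linear maps $L_a,L_b:\mathbb R^n\to\mathbb R^n\oplus\mathbb R^n$. For any such linear map $L$, let $J_1(L),J_2(L)$ be the determinants of its two components. With the charts on the spheres suitably scaled, our assumptions are:
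$$(J_1+J_2)(L_a)>0\quad,\quad(J_1+J_2)(L_b)>0\quad,\quad\det(L_a,L_b)\neq0$$

(I) We claim that any path of pairs $(L_a,L_b)$ satisfying these conditions can be followed by modifying $f$. Indeed, in charts centered at $b$ and $z$, and with $\lambda$ being a fixed cutoff function, equal to $1$ near $0$, consider:
$$f(x)+\lambda(|x|/r)(L-L_b)x$$

The added term has derivative $O(\|L-L_b\|)$, uniformly in $r$. Take $L$ close to $L_b$, and $r$ small. On small balls around $a,b$ the derivative of the new map is then close to $L_a,L_b$. Thus the new map is positive and injective on each ball, and the two sheets meet only at $z$, transversally, with the same sign. No other sheet passes near $z$. The allowed size of $L-L_b$ depends only on $(L_a,L_b)$, in a locally uniform way, and the same applies at $a$. So finitely many steps are enough.

(II) Fix $L_a$ and the first $n-1$ columns of $L_b$, and regard the three quantities $J_1(L_b)$, $J_2(L_b)$, $\det(L_a,L_b)$ as linear forms in the last column $(w,w')$. These forms can be linearly independent. Indeed, if the first columns are $(e_i,e_i)$ with $i<n$, the first two forms are $w_n,w_n'$, and $L_a$ can be chosen so that the third one is $w_1-w_1'$. Independence being a Zariski open condition, it holds after a small perturbation of $(L_a,L_b)$.

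We can then move the last column along a line on which $\det(L_a,L_b)$ is constant, and on which $J_1(L_b),J_2(L_b)$ both increase, until they are both positive. Finally, we do the same with $a,b$ exchanged.
\end{proof}

The other moves take place in a thin tube around an arc in $U(f)$. The idea is to collapse $\psi$ there to a map of rank $\leq2$. Such a map contributes nothing to $f^*\Omega$, so it can be deformed freely. The collapsing is done as follows:

\begin{lemma}
Let $I$ be a compact interval, and let $\mu,\nu_1,\nu_2$ be $n$-forms defined near $I\times\{0\}\subset\mathbb R\times\mathbb R^{n-1}$, with $\mu>0$ and $\mu+\nu_i>0$ along $I\times\{0\}$. For any small enough $\delta>0$ there are $\varepsilon\in(0,\delta)$ and $\pi:\mathbb R^{n-1}\to\mathbb R^{n-1}$, with $\pi(y)=0$ for $|y|\leq\varepsilon$ and $\pi(y)=y$ for $|y|\geq\delta$, such that for any $\beta:\mathbb R\to[0,1]$ supported in $I$, the map
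$$\kappa_\beta(s,y)=\big(s,(1-\beta(s))y+\beta(s)\pi(y)\big)$$
preserves the tube $I\times\{|y|\leq\delta\}$, and satisfies $\mu+\kappa_\beta^*\nu_i>0$ there. If $\beta<1$ everywhere, $\kappa_\beta$ is an orientation-preserving diffeomorphism.
\end{lemma}

\begin{proof}
We identify the forms with their densities. By compactness there is $\eta>0$ such that, for $\delta$ small, $s\in I$ and $|y|,|y'|\leq\delta$, we have:
$$\mu(s,y)+t\nu_i(s,y')>0\quad,\quad\forall t\in[0,1+\eta]$$

For $\varepsilon$ small there is a smooth function $h$, vanishing on $[0,\varepsilon]$ and equal to $r$ for $r\geq\delta$, with $0\leq h(r)\leq r$ and $0\leq h'\leq1+\eta$. Set $\pi(y)=h(|y|)y/|y|$. With $r=|y|$, we have:
$$\det d\kappa_\beta=(1-\beta+\beta h'(r))(1-\beta+\beta h(r)/r)^{n-2}\in[0,1+\eta]$$

This gives the inequality. If $\beta<1$, the radial function $(1-\beta)r+\beta h(r)$ has positive derivative, and this gives the last assertion.
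\end{proof}

In order to keep the other sheets out of the way, we use general position. Let $\Gamma\subset W$ be a finite union of smooth images of squares, and let $F\subset M$ be compact. Since $n+2<2n$, we can make $f(F)$ disjoint from $\Gamma$ by an arbitrarily $C^1$-small perturbation, supported arbitrarily near $F\cap f^{-1}(\Gamma)$. We call this \emph{clearing} $\Gamma$ from $F$.

\begin{definition}
An arc $A\subset U(f)$ is called free for $\phi$ when $\phi$ is injective on $A$, and no interior point of $A$ has the same image by $\phi$ as a node.
\end{definition}

Since $\phi$ is a local diffeomorphism on $U(f)$, and $n\geq3$, any arc in $U(f)$ whose endpoints have distinct images by $\phi$ becomes free after a small perturbation, supported away from its endpoints. Along a free arc the second map can be prescribed:

\begin{lemma}
Let $A$ be an arc which is free for $\phi$, with endpoints in $V(f)$, and let $c:A\to S^n$ be an immersion which agrees with $\psi$ near the endpoints. There is a generic positive map $\tilde f=(\tilde\phi,\tilde\psi)$ such that:
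\begin{enumerate}
\item $\tilde f$ has the same nodes as $f$, and equals $f$ near them, and near the ends of $A$.

\item $\tilde\phi=\phi$ near $A$, and $\tilde\psi=c$ on $A$, and $A\subset U(\tilde f)\cap V(\tilde f)$.

\item $\tilde f$ is arbitrarily $C^1$-close to $f$ on a given compact set avoiding the interior of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take oriented coordinates $(s,y)$ with $A=[0,1]\times\{0\}$, on an open neighborhood $N$ of $A$, such that $\bar N\subset U(f)$ and $\phi$ is injective on $\bar N$. Take also an oriented chart $\mathbb R^n\subset S^n$ containing $\psi(A)\cup c(A)$. Choose $\sigma>0$ such that for $s\notin(3\sigma,1-3\sigma)$ we have $c(s)=\psi(s,0)$ and $(s,0)\in V(f)$. With $I=[\sigma,1-\sigma]$, let:
$$\Gamma=\left\{\big(\phi(s,0),(1-t)\psi(s,0)+tc(s)\big)\Big|s\in I,\ t\in[0,1]\right\}$$

The compact set $f^{-1}(\Gamma)-N$ avoids $\bar N$ and the nodes, because $A$ is free. We can therefore clear $\Gamma$ from $M-N$, without changing $f$ on $\bar N$ or near the nodes. We obtain a neighborhood $\mathcal O$ of $\Gamma$ which is disjoint from $f(M-N)$.

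We apply now Lemma 5.2 to the forms $\mu=\phi^*\alpha$ and $\nu_1=\nu_2=\psi^*\alpha$. We choose $\beta$ supported in $I$ and equal to $1$ on $[2\sigma,1-2\sigma]$, and a cutoff function $\lambda$, equal to $1$ near $0$ and vanishing near $[\varepsilon,\infty)$, with values in $[0,1]$. Set:
$$\psi_1(s,y)=\psi(\kappa_\beta(s,y))+\lambda(|y|)\big(c(s)-\psi(s,0)\big)$$

Outside the support of the second term, $(\phi,\psi_1)$ is positive by Lemma 5.2. Near this support $\psi_1$ depends only on $s$ and $|y|$. Thus $\psi_1^*\alpha=0$ there, and positivity comes from $\phi^*\alpha>0$. Along $A$ we have $\psi_1=c$ and $\partial_y\psi_1=(1-\beta)\partial_y\psi$.

Choose now matrices $Y(s)$ with $\det(c'(s),Y(s))>0$, which are equal to $\partial_y\psi(s,0)$ for $s\notin(2\sigma,1-2\sigma)$. For $\tau>0$ small, set $\tilde\phi=\phi$, and:
$$\tilde\psi(s,y)=\psi_1(s,y)+\tau\beta(s)\lambda(|y|)Y(s)y$$

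The map $\tilde f$ is still positive. Along $A$ we have $\partial_y\tilde\psi=(1-\beta+\tau\beta)Y$, and so (2) holds. Apart from the clearing, we have changed $f$ only on the tube $I\times\{|y|\leq\delta\}$, which gives (3). For $\delta,\tau$ small, this tube is mapped into $\mathcal O$ by both $f$ and $\tilde f$. Since $\mathcal O$ avoids $f(M-N)$, and $\phi$ is injective on $N$, the tube contains no nodes, before or after the change. This gives (1).
\end{proof}

The last move is the cancellation itself:

\begin{lemma}
Let $N_a,N_b\subset U(f)$ be disjoint open sets, mapped diffeomorphically by $\phi$ onto the same connected open set $O\subset S^n$. Assume that $f(N_a)\cap f(N_b)$ contains two double points of opposite signs. Then $f$ is homotopic to a generic positive map having two double points less.
\end{lemma}

\begin{proof}
The two sheets are the graphs of two maps $\psi_a,\psi_b:O\to S^n$, and the double points between them are the points where $\psi_a=\psi_b$. Join the two given points by an arc in $O$ avoiding the others. Near this arc we use oriented coordinates $(s,y)$, in which the arc is $[0,1]\times\{0\}$, and we view $\psi_a,\psi_b$ as taking values in an oriented chart $\mathbb R^n\subset S^n$. By shrinking $O$, we can assume that all this holds near $\bar O$, and that $\psi_a-\psi_b$ has only two zeros, $(0,0)$ and $(1,0)$. The sign of a double point being that of $\det d(\psi_b-\psi_a)$, these zeros have opposite local degrees.

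(I) Choose $\sigma>0$ such that $I=[-3\sigma,1+3\sigma]$ satisfies $I\times\{0\}\subset O$, and let:
$$\Gamma=\left\{\big((s,0),t\psi_i(s,0)\big)\Big|s\in I,\ t\in[0,1],\ i=a,b\right\}$$

We clear $\Gamma$ from $M-(N_a\cup N_b)$. This does not affect the two sheets, nor the number of double points. We obtain a neighborhood $\mathcal O$ of $\Gamma$ that the rest of $M$ avoids.

(II) We apply Lemma 5.2 to the forms $\alpha$ and $\psi_a^*\alpha,\psi_b^*\alpha$, with $\beta$ supported in $I$ and equal to $1$ on $[-2\sigma,1+2\sigma]$. Consider the following cylinders:
$$Q=[-2\sigma,1+2\sigma]\times\{|y|\leq\varepsilon\}\quad,\quad Q'=[-\sigma,1+\sigma]\times\{|y|\leq\varepsilon/2\}$$

Let $0\leq\rho\leq1$ be a smooth function of $s$ and $|y|$, equal to $0$ on $Q'$ and to $1$ outside $Q$. For $t,\tau\in[0,1]$ and $i=a,b$, set $\rho_t=t+(1-t)\rho$, and:
$$\psi_i^{t,\tau}=\rho_t\cdot(\psi_i\circ\kappa_{(1-\tau)\beta})$$

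These maps equal $\psi_i$ outside the tube $I\times\{|y|\leq\delta\}$. We take $\delta$ so small that over this tube all their graphs lie in $\mathcal O$.

At $\tau=0$ we have $\alpha+(\psi_i^{t,0})^*\alpha>0$, for any $t$. Indeed, outside $Q$ this is Lemma 5.2, and on $Q$ the map $\psi_i^{t,0}$ depends only on $s$ and $|y|$. By compactness, we can fix $\tau>0$ such that $\alpha+(\psi_i^{t,\tau})^*\alpha>0$ for all $t\in[0,1]$ and $i=a,b$.

(III) Let $u_i=\psi_i\circ\kappa_{(1-\tau)\beta}$. Since $\kappa_{(1-\tau)\beta}$ is a diffeomorphism fixing the axis, $u_a-u_b$ has exactly two zeros, which are interior to $Q'$ and have opposite local degrees. By Hopf's degree theorem there is a map $w$ to $\mathbb R^n$, supported in the interior of $Q'$, such that $u_a-u_b+w$ vanishes nowhere. For $t>0$, set:
$$\tilde\psi_a=\rho_t\cdot(u_a+w)\quad,\quad\tilde\psi_b=\rho_t\cdot u_b$$

Since $\rho_t>0$, the graphs of these two maps are disjoint. Outside $Q'$ we have $\tilde\psi_i=\psi_i^{t,\tau}$. On $Q'$ we have $\rho_t=t$, so there both maps tend to $0$ in the $C^1$ topology as $t\to0$. Thus, for $t$ small, the two graphs are positive, and over the tube they lie in $\mathcal O$. By using them in place of the old sheets, we remove the two given double points, and we change no others.
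\end{proof}

\section{The embedding theorem}

We put now the above moves together:

\begin{proposition}
Let $n\geq4$ be even. A generic positive map having two double points of opposite signs is homotopic to a generic positive map having two double points less.
\end{proposition}

\begin{proof}
Let $z_\pm=f(a_\pm)=f(b_\pm)$ be the two double points. By slightly translating both sheets near $z_-$, we can assume that $z_+,z_-$ have distinct projections on each of the two spheres. By Lemma 5.1 we can assume that $a_\pm,b_\pm\in U(f)\cap V(f)$. Choose disjoint arcs $A$, from $a_+$ to $a_-$, and $B$, from $b_+$ to $b_-$.

(I) We first arrange for $A,B$ to lie in $U(f)\cap V(f)$. Since $U(f),V(f)$ cover $M$, we can cut these arcs, at points of $U(f)\cap V(f)$, into finitely many pieces, each one contained in $U(f)$ or in $V(f)$. By sliding the cutting points, we can assume that the two ends of each piece have distinct images by $\phi$, and also by $\psi$.

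We treat the pieces one after the other. A piece in $U(f)$ is perturbed so as to be free for $\phi$, and we apply Lemma 5.4 to it, with any choice of $c$. For a piece in $V(f)$ we use the mirror version. The piece is then in $U(f)\cap V(f)$. By Lemma 5.4 (3), the open conditions that we have on the other pieces are preserved.

(II) We make now the two arcs lie over the same arc of the first sphere. Perturb $A$ so that $\phi$ is injective on it, and let $C=\phi(A)$. Then $\phi$ maps a neighborhood of $A$ diffeomorphically onto a neighborhood of $C$.

The map $\phi$ is a local diffeomorphism at $b_\pm$, and $\phi(b_\pm)=\phi(a_\pm)$. So we can change $B$ near its ends, in such a way that $\phi$ maps these ends onto the ends of $C$. After a perturbation of its middle part, $B$ is free for $\psi$. Choose a diffeomorphism $c:B\to C$ which agrees with $\phi$ near the endpoints, and apply the mirror version of Lemma 5.4.

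The new map $\tilde\phi$ equals $c$ on $B$, and has positive Jacobian there, so it maps a neighborhood of $B$ diffeomorphically onto a neighborhood of $C$. On a fixed neighborhood of $A$, disjoint from $B$, we can take $\tilde\phi$ to be $C^1$-close to $\phi$, so that it is still an orientation-preserving diffeomorphism onto a neighborhood of $C$. Near the nodes nothing has changed.

(III) A small connected neighborhood $O$ of $C$ has therefore two disjoint lifts $N_a,N_b\subset U(\tilde f)$, containing $a_\pm$ and $b_\pm$ respectively. We conclude by Lemma 5.5.
\end{proof}

Here is our second main result:

\begin{theorem}
Let $n$ be even, and assume that $M$ satisfies the conditions in Theorem 2.3. Let $k,l\in\mathbb Z$ with $k+l\geq1$, and let $\omega$ be a volume form of integral $k+l$. There is an embedding $(\phi,\psi):M\to S^n\times S^n$ of bidegree $(k,l)$ with $\phi^*\alpha+\psi^*\alpha=\omega$ if and only if:
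$$(k-1)(l-1)=1-\frac{\chi(M)}{2}$$
More generally, for $n\geq4$, the least number of double points of a generic solution of bidegree $(k,l)$ is the absolute value of the difference between the two sides.
\end{theorem}

\begin{proof}
The necessity, and the lower bound on the number of double points, come from Theorem 4.3. For the converse, by Proposition 1.2 it is enough to find a suitable positive map.

Assume $n\geq4$. Theorem 2.3 gives a positive map of bidegree $(k,l)$, which we can take to be generic. We apply Proposition 6.1 until all the double points have the same sign. Their number is then $|d(f)|$, which is given by Theorem 4.3. When this number is $0$, we have an injective immersion of a compact manifold, hence an embedding.

Assume $n=2$. The formula says that $M$ has genus $(k-1)(l-1)$. Since $k+l\geq1$, we must have either $k,l\geq1$, or $\{k,l\}=\{0,1\}$. In both cases $\mathbb P^1_{\mathbb C}\times\mathbb P^1_{\mathbb C}$ contains a smooth connected complex curve of bidegree $(k,l)$. This curve has the same genus as $M$, and it is positive, because $\Omega$ is a K\"ahler form.
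\end{proof}

Let us finally return to the Heisenberg relation, in dimension $4$. The joint spectrum of the ten coordinates $Y^A,Y'^A$ is the image of $(\phi,\psi)$. By the Stone-Weierstrass theorem, these coordinates generate $C(M)$ precisely when $(\phi,\psi)$ is injective, that is, an embedding. With the volume measured in the units of \cite{cm2}, we obtain:

\begin{theorem}
Let $M$ be a closed connected spin Riemannian $4$-manifold, of volume $v$, and set $g=1-\chi(M)/2$.
\begin{enumerate}
\item The two-sided Heisenberg relation has a solution precisely when $v$ is an integer.

\item It has a solution whose coordinates generate $C(M)$ precisely when $v=2+a+b$, for some integers $a,b$ with $ab=g$.

\item At least one positive value of $v$ is as in (2). If $g=0$ all the positive integers are, and if $g\neq0$ there are finitely many such values, all of them $\leq|g|+3$.
\end{enumerate}
\end{theorem}

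\begin{proof}
The first assertion follows from Theorem 2.3 and Theorem 3.2, and the second one from Theorem 6.2, with $a=k-1$ and $b=l-1$. Regarding (3), the number $g$ is an integer, by Theorem 3.2. For $g\geq0$ we can take $(a,b)=(1,g)$, and for $g<0$ we can take $(a,b)=(-1,-g)$. If $g=0$ we can take $a=0$ and $b$ arbitrary. If $g\neq0$, then $ab=g$ implies $a+b\leq|g|+1$.
\end{proof}

For some familiar spin $4$-manifolds, with $N$ standing for any closed connected oriented $3$-manifold, the volumes of the embedded solutions are as follows:
$$\begin{array}{c|ccccc}
M&S^4&S^2\times S^2&N\times S^1&{\rm K3}&{\rm K3}\#(S^2\times S^2)\\
\hline
\chi(M)&2&4&0&24&26\\
v&1,2,3,\ldots&2&4&12&1,3,6,13
\end{array}$$

Thus any spin $4$-manifold is the joint spectrum of a solution of the two-sided relation, for a suitable volume. However, such a joint spectrum can have a large volume $v$ only if $\chi(M)=2$, or if its topology grows with it, in the sense that $|\chi(M)-2|\geq2v-6$.

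\begin{thebibliography}{99}

\bibitem{cha}A.H. Chamseddine, Hearing the shape of the universe: a personal journey in noncommutative geometry, arXiv:2511.05909.

\bibitem{cm1}A.H. Chamseddine, A. Connes and V. Mukhanov, Quanta of geometry: noncommutative aspects, {\em Phys. Rev. Lett.} {\bf 114} (2015), 091302.

\bibitem{cm2}A.H. Chamseddine, A. Connes and V. Mukhanov, Geometry and the quantum: basics, {\em J. High Energy Phys.} {\bf 12} (2014), 098.

\bibitem{co1}A. Connes, Noncommutative geometry, Academic Press (1994).

\bibitem{co2}A. Connes, Geometry and the quantum, arXiv:1703.02470.

\bibitem{co3}A. Connes, Noncommutative geometry, the spectral standpoint, arXiv:1910.10407.

\bibitem{ckh}A. Connes and M. Khalkhali, Spectral frontiers, arXiv:2612.00194.

\bibitem{gro}M. Gromov, Partial differential relations, Springer (1986).

\bibitem{hi1}M.W. Hirsch, On imbedding differentiable manifolds in Euclidean space, {\em Ann. of Math.} {\bf 73} (1961), 566--571.

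\bibitem{hi2}M.W. Hirsch, Differential topology, Springer (1976).

\bibitem{hvl}H.V. L\^e, Universal spaces for manifolds equipped with a closed integral $k$-form, arXiv:0805.0345.

\bibitem{mst}J.W. Milnor and J.D. Stasheff, Characteristic classes, Princeton Univ. Press (1974).

\bibitem{mos}J. Moser, On the volume elements on a manifold, {\em Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

\bibitem{poe}V. Po\'enaru, Sur la th\'eorie des immersions, {\em Topology} {\bf 1} (1962), 81--100.

\bibitem{sch}A.S. Schwarz, The genus of a fiber space, {\em Amer. Math. Soc. Transl.} {\bf 55} (1966), 49--140.

\bibitem{whd}J.H.C. Whitehead, The immersion of an open 3-manifold in Euclidean 3-space, {\em Proc. London Math. Soc.} {\bf 11} (1961), 81--90.

\bibitem{whi}H. Whitney, The self-intersections of a smooth $n$-manifold in $2n$-space, {\em Ann. of Math.} {\bf 45} (1944), 220--246.

\end{thebibliography}

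\end{document}
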